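\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\A{\mathbb A}
\def\Fb{\overline{\mathbb F}_\ell}
\def\tN{\widetilde N}\def\tc{\mathtt c}
\def\cE{\mathcal E}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\IH{\mathscr H}\def\bP{\mathbf P}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Intersection cochains and stratified homotopy type.}
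\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mandell, a nilpotent space of finite type is determined by its $E_\infty$-algebra
of integral cochains. We prove the corresponding statement for singular spaces. Two compact normal PL
pseudomanifolds, with nilpotent strata and homotopy links, are stratified homotopy equivalent if, and
only if, their blown-up intersection cochains are equivalent perverse $E_\infty$-algebras. This algebra
has finite rank and is read off from one full triangulation.

In the simply connected case we also determine the morphisms. Over $\Q$ or $\Fb$, they are exactly the
stratified maps to the rationalization or to the $\ell$-completion.
Negative perversities are indispensable: infinitely many pseudomanifolds with one singular point, whose
links are pairwise rationally inequivalent, have the same rational model in the perversities of Goresky
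and MacPherson.
\end{abstract}

\maketitle

The cochains of a space contain much more than its cohomology. For nilpotent spaces of finite type,
Sullivan \cite{Su} showed that the rational cochains, with their commutative product, determine the
rational homotopy type and the maps. Mandell \cite{M1} proved the $\ell$-adic analogue with coefficients
in $\Fb$, and then \cite{M2} the integral statement:
$$
C^*(X;\Z)\simeq C^*(Y;\Z)\ \text{ as $E_\infty$-algebras}\quad\Longleftrightarrow\quad X\simeq Y.
$$

\medskip
Let us recall what is known for singular spaces. The intersection homology of Goresky and MacPherson
\cite{GM} comes with products, under which perversities add. The resulting notion of perverse algebra
was formalized by Hovey \cite{Ho}. By blowing up simplices, Chataur, Saralegi-Aranguren and Tanr\'e
lifted these products to cochains \cite{CSTbu}. They obtained Steenrod squares \cite{CSTsq} and a rational
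minimal model which is a topological invariant of PL pseudomanifolds \cite{CSTmem}.
The perverse $E_\infty$-structure is studied by Chataur and Cirici \cite{CC}, and classifying spaces by
Chataur and Tanr\'e \cite{CT}. Our starting point is the comparison theorem of \cite{CST}:
the blown-up cochains of all singular simplices may be replaced by those of a single full triangulation
$K$. They form a family of complexes of finite rank,
$$\tN^*_\bullet(K;R)=\big(\tN^*_p(K;R)\big)_{p\in\Z^n},$$
indexed by the perversities which depend only on the codimension.

On the geometric side, Douteau \cite{D} and Douteau and Waas \cite{DW} describe a stratified homotopy
type by the diagram $K[\bullet]$ of its strata and homotopy links. To our knowledge, it was not known how
much of this type is retained by intersection cochains. We show that all of it is.
In Theorem~\ref{thm:main}, we prove:

\begin{maintheorem}
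Let $K$ and $K'$ be full triangulations of compact normal PL pseudomanifolds $X$ and $X'$ of dimension
$n$, whose strata and homotopy links are nilpotent. Then $X$ and $X'$ are stratified homotopy equivalent
if, and only if, $\tN^*_\bullet(K;\Z)$ and $\tN^*_\bullet(K';\Z)$ are equivalent perverse
$E_\infty$-algebras.
\end{maintheorem}

Thus these cochains determine every stratified homotopy invariant, such as the exit path category or the
intersection homotopy groups of Gajer \cite{Ga}.

\medskip
The second result extends the embedding theorems of Sullivan and Mandell. Let $k=\Q$ or $\Fb$ and suppose
that the strata and homotopy links of $X'$ are simply connected. Theorem~\ref{thm:maps} gives an
equivalence of spaces,
$$
\Map\big(\tN^*_\bullet(K';k),\tN^*_\bullet(K;k)\big)\simeq \Map\big(K[\bullet],K'[\bullet]_k\big),
$$
where $(-)_k$ is the rationalization or the $\ell$-completion.

\medskip
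Both statements involve perversities with negative values. It is natural to hope that those of Goresky
and MacPherson suffice, since they give topological invariants. They do not. In Theorem~\ref{thm:GM}, we
construct infinitely many pseudomanifolds with one singular point which have the same rational
cochain algebra in all non-negative perversities, hence the same minimal model in the sense of
\cite{CSTmem}, and whose links have pairwise distinct rational homotopy types.

\medskip
There are three ideas in the proofs. First, the negative perversities form an ideal, and the cochains of
the links appear in the quotient. This recovers the diagram of algebras $C^*(K[\bullet];R)$.
Second, the positive perversities come from a Leray filtration, which an algebra map preserves in a unique
way. Third, Mandell's integral theorem holds for diagrams. For this we follow his use of the arithmetic
square, and obtain the required coherence from a descent argument.

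\medskip
Throughout, $R$ is a commutative ring and $D(R)$ is its derived $\infty$-category, with cohomological
grading. An \emph{algebra} is an $E_\infty$-algebra in $D(R)$. Diagrams, limits and mapping spaces are
taken in the homotopical sense, unless they are called strict. We write $\tau_{\le p}$ for the canonical
truncation of a complex and $\tc$ for the cone.

\tableofcontents

\section{Filtered complexes and their links}

\begin{quote}
We attach to a full triangulation a finite diagram of complexes, which carries the stratified homotopy
type.
\end{quote}

In this work, a \emph{pseudomanifold} is a compact PL stratified pseudomanifold
$X=X_n\supset X_{n-1}\supset\dots\supset X_0$ which is \emph{normal}, i.e., has connected links.
The points of $X_j\setminus X_{j-1}$ have \emph{level} $j$. A map, or a homotopy, is \emph{stratified}
if it preserves levels.

A triangulation $K$ of $X$ is \emph{full} if each $X_j$ is a full subcomplex. A barycentric subdivision
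always has this property. We order the vertices so that the level is non-decreasing. Each simplex is then
a join $\sigma=\sigma_0*\dots*\sigma_n$, where $\sigma_i$ is spanned by the vertices of level $i$.
Its \emph{top level} is the greatest $i$ with $\sigma_i\ne\emptyset$. It is \emph{regular} if its top
level is $n$.

\begin{definition}
For $\emptyset\ne I\subset\{0,\dots,n\}$, let $K[I]$ be the cell complex formed by the products
$\prod_{i\in I}\sigma_i$, for $\sigma\in K$. Forgetting factors gives maps $K[I]\to K[J]$ for
$J\subset I$. This is the \emph{link diagram} $K[\bullet]$.
We say that $X$ is \emph{of nilpotent type} (resp.\ \emph{of simply connected type}) if each component of
each $K[I]$ is nilpotent (resp.\ simply connected).
\end{definition}

The complex $K[\{j\}]$ is a deformation retract of $X_j\setminus X_{j-1}$. If $X=M\cup_L\tc L$ has one
singular point, the diagram reduces to $\mathrm{pt}\leftarrow L\to M$. The following result holds for
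all triangulable conically stratified spaces. It shows that the definition does not depend on $K$.

\begin{theorem}[\cite{D,DW}]\label{thm:DW}
The diagram $K[\bullet]$ is equivalent to the diagram of homotopy links of $X$, whose value at $I$ is the
space of stratified maps $\Delta^I\to X$. For two pseudomanifolds, the stratified homotopy classes of
maps $X\to X'$ correspond bijectively, and compatibly with composition, to
$\pi_0\Map(K[\bullet],K'[\bullet])$.
\end{theorem}

Let $\sigma\in K$ have top level $j<n$ and open star $U_\sigma$. Its \emph{upper link} $L_\sigma$ is the
full filtered complex of the simplices $\tau$, with all vertices of level $>j$, such that
$\sigma*\tau\in K$.

\begin{lemma}\label{lem:upper}
The join projection $U_\sigma\setminus X_j\to|L_\sigma|$ is a stratified homotopy equivalence.
The subcomplex of $L_\sigma$ spanned by the vertices of level $n$ is non-empty and connected.
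\end{lemma}

\begin{proof}
If $b$ is the barycenter of $\sigma$, the map $z\mapsto(b+z)/2$ is a section, and the linear homotopy
preserves levels. The subcomplex of level $n$ is therefore homotopy equivalent to
$U_\sigma\setminus X_{n-1}$. The homotheties of center $b$ shrink $U_\sigma$ to a basis of neighborhoods
of $b$, so this space is non-empty and connected by normality.
\end{proof}

\section{The perverse algebra of blown-up cochains}

\begin{quote}
We recall the blown-up cochains and their multiplicative structure. The comparison between simplicial and
singular cochains shows that this structure is a stratified homotopy invariant.
\end{quote}

\subsection{Perverse algebras}
Let $\bP_m$ be the $\infty$-category of commutative algebras in $\Fun(\Z^m,D(R))$, for the Day
convolution. Its objects are the \emph{perverse algebras} in $m$ variables. They have maps
$A(p)\to A(p')$ for $p\le p'$ and products $A(p)\otimes A(p')\to A(p+p')$.
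The functor $A\mapsto A(0)$ takes values in algebras. Its left adjoint sends $S$ to the perverse algebra
equal to $S$ for $p\geq0$ and to $0$ elsewhere. In this way we regard algebras as perverse algebras.

Let $\cE$ be the Barratt--Eccles operad. It lies in degrees $\le0$, it acts naturally on the normalized
cochains $N^*$ of a simplex, and its diagonal makes a tensor product of $\cE$-algebras into an
$\cE$-algebra \cite{BF}. A \emph{strict perverse algebra} is a $\Z^m$-diagram of complexes with an action
of $\cE$ under which the indices add. It defines an object of $\bP_m$, functorially, and
quasi-isomorphisms become equivalences \cite{PS}.

Let $Z$ be a finite complex whose cells are products $\rho_1\times\dots\times\rho_r$ of ordered
simplices, glued along products of faces. Its cellular cochain complex $N^*(Z)$ is the strict limit of
the $\cE$-algebras $N^*(\rho_1)\otimes\dots\otimes N^*(\rho_r)$.

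\begin{lemma}\label{lem:cells}
There is an equivalence of algebras $N^*(Z)\simeq C^*(Z;R)$, natural for inclusions and for the maps
which forget factors.
\end{lemma}

\begin{proof}
The restriction from a cell to its boundary is onto, so the strict limit is a homotopy limit. For each
cell, the unit map is a quasi-isomorphism. Thus $N^*(Z)$ is the limit of the constant diagram $R$ over the
poset of cells, whose nerve is $Z$.
\end{proof}

\subsection{Blown-up cochains}
The \emph{blow-up} $\widetilde K$ is the union of the products
$\tc\sigma_0\times\dots\times\tc\sigma_{n-1}\times\sigma_n$, over the regular simplices of $K$.
For $i<n$, its \emph{$i$-th face} consists of the cells whose $i$-th factor lies in the base $\sigma_i$
of the cone. The \emph{$i$-degree} of such a cell is the total dimension of its factors of index $>i$.

A \emph{perversity} is an element $p=(p_0,\dots,p_{n-1})$ of $\Z^n$; the entry $p_i$ corresponds to the
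codimension $n-i$. A cochain of $\widetilde K$ is \emph{$p$-allowable} if, for each $i$, it vanishes on
the cells of the $i$-th face whose $i$-degree exceeds $p_i$. The complex $\tN^*_p(K;R)$ consists of the
cochains $\omega$ such that $\omega$ and $d\omega$ are $p$-allowable. This is the simplicial blown-up
complex of \cite{CST}. We denote its cohomology by $\IH^*_p(K)$. The same definition, applied to all
filtered singular simplices of $X$, gives $\tN^*_p(X;R)$ and $\IH^*_p(X)$.

On the $i$-th face, an element of $\cE$ acts on the factors of index $>i$ by operations of degree $\le0$.
So the $i$-degree of its value is at most the sum of the $i$-degrees of its arguments.
Hence $\tN^*_\bullet(K;R)$ and $\tN^*_\bullet(X;R)$ are strict perverse algebras
(compare \cite{CSTsq,CC}). We use two known facts, valid for every perversity.
\begin{enumerate}[(H1)]
\item For a full filtered complex $K$, the restriction $\tN^*_p(|K|;R)\to\tN^*_p(K;R)$ is a
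quasi-isomorphism \cite[Main Theorem]{CST}.
\item Stratified homotopic maps induce the same map on $\IH^*_p$ \cite[Proposition~11.3]{CSTbu}.
\end{enumerate}

\begin{proposition}\label{prop:inv}
A stratified homotopy equivalence $X\to X'$ induces an equivalence of perverse algebras
$\tN^*_\bullet(K';R)\simeq\tN^*_\bullet(K;R)$.
\end{proposition}

\begin{proof}
The operations are defined simplex by simplex. So the arrows of
$$\tN^*_\bullet(K';R)\leftarrow\tN^*_\bullet(X';R)\to\tN^*_\bullet(X;R)\to\tN^*_\bullet(K;R)$$
are maps of strict perverse algebras. They are quasi-isomorphisms by (H1) and (H2).
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\sigma\subset\sigma'$ be simplices with the same top level $j<n$, and let $q$ be a perversity on the
levels $>j$. The restriction $\IH^*_q(L_\sigma)\to\IH^*_q(L_{\sigma'})$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, (H1) and (H2), this is the restriction
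$\IH^*_q(U_\sigma\setminus X_j)\to\IH^*_q(U_{\sigma'}\setminus X_j)$.
Consider the sheaf associated to $U\mapsto\IH^*_q(U\setminus X_j)$. Shrinking the stars by homotheties,
we see that the two groups are its stalks at interior points of $\sigma$ and $\sigma'$, and that the map
is the generization. The conical charts of $X$ and (H2) show that this sheaf is locally constant on
$X_j\setminus X_{j-1}$.
\end{proof}

\section{Recovering the links from the cochains}

\begin{quote}
We construct a functor from perverse algebras to diagrams of algebras, which sends the blown-up cochains
of $K$ to the cochains of $K[\bullet]$. The levels are removed one at a time, starting with the deepest.
\end{quote}

\subsection{Removing one variable}\label{sub:one}
Let $A\in\bP_{m+1}$, with variables $(p,q)\in\Z\times\Z^m$. The functor $\colim_p$ is symmetric monoidal.
Its right adjoint, $\kappa$, gives the diagrams which are constant in $p$.
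The \emph{completion} $\widehat A$ is defined by the cofiber sequence
$$\lim_{p'}A(p',q)\to A(p,q)\to\widehat A(p,q).$$
It is the localization which kills the diagrams constant in $p$. These form a tensor ideal, so
$\widehat A$ is a perverse algebra. The map $A\to\widehat A$ is initial among the algebra maps from $A$ to
\emph{complete} perverse algebras, those whose limit over $p$ vanishes (see \cite{GP}). We set
$$M=\colim_pA\in\bP_m,\qquad E=\colim_p\widehat A\in\bP_m,\qquad S=\widehat A(0,0)\in\bP_0.$$
The following square of perverse algebras is cartesian, since both horizontal fibers are
$\kappa\lim_pA$:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{A\ar[r]\ar[d]&\widehat A\ar[d]\\ \kappa M\ar[r]&\kappa E.}}
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
A(0,0)\simeq M(0)\times_{E(0)}S.
\end{equation}

For $0\le j\le n$, let $\cC_j$ be the $\infty$-category of triples consisting of
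\begin{itemize}
\item[-] a diagram $J\mapsto A_J\in\bP_{n-j}$, indexed by all the subsets $J\subset\{0,\dots,j-1\}$,
\item[-] a diagram of algebras $J\mapsto B_J$, indexed by the non-empty subsets,
\item[-] a map of diagrams $B_J\to A_J(0)$.
\end{itemize}
We have $\cC_0=\bP_n$. If we attach $A_J$ to $J\cup\{n\}$, then $\cC_n$ is the category of diagrams of
algebras on the non-empty subsets of $\{0,\dots,n\}$.

We define $\Phi_j\colon\cC_j\to\cC_{j+1}$ by applying the previous construction to each $A_J$.
The new perverse algebras are $M_J$ at $J$ and $E_J$ at $J\cup\{j\}$. The new algebras are $B_J$ at $J$
and $S_J$ at $J\cup\{j\}$. The structure maps are the maps $M_J\to E_J$ and $S_J\to E_J(0)$, together
with the map $B_J\to M_J(0)\times_{E_J(0)}S_J$ given by \eqref{eq:zero}.

\subsection{The geometric objects}
For $J\subset\{0,\dots,j-1\}$, let $Z^j_J$ be the union of the products
$$\prod_{i\in J}\sigma_i\times\tc\sigma_j\times\dots\times\tc\sigma_{n-1}\times\sigma_n,$$
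over the regular simplices of $K$. Its faces and degrees are defined as above for $j\le i<n$.
They give a strict perverse algebra $A^j_J$ in $n-j$ variables, formed by the cochains of $Z^j_J$ which
are allowable together with their coboundary. Set $B_J=N^*(K[J])$. With the pullbacks along the maps
which forget factors, we obtain an object $\mathbf N^j(K)$ of $\cC_j$. By construction and
Lemma~\ref{lem:cells},
$$\mathbf N^0(K)=\tN^*_\bullet(K;R)\quad\text{and}\quad\mathbf N^n(K)\simeq C^*(K[\bullet];R).$$

Fix $j<n$ and $J$, and put $J^+=J\cup\{j\}$. The $j$-th face of $Z^j_J$ is $Z^{j+1}_{J^+}$.
Let $G_J(p,q)\subset A^{j+1}_{J^+}(q)$ consist of the cochains $\omega$ such that $\omega$ and $d\omega$
vanish on the cells of $j$-degree $>p$. This is a strict perverse algebra. It is zero for $p<0$ and equals
$A^{j+1}_{J^+}(q)$ for large $p$. For a cell $c$ of $K[J^+]$, we denote by $L_c$ the upper link of the
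join of its factors.

\begin{proposition}\label{prop:step}
With this notation, the following properties hold.
\begin{enumerate}[\rm(a)]
\item For large $p$, the pullback $A^{j+1}_J(q)\to A^j_J(p,q)$ is a quasi-isomorphism.
\item The restriction $A^j_J(p,q)\to G_J(p,q)$ is onto, and its kernel does not depend on $p$.
\item The complex $G_J(p,q)$ is the total complex
$\bigoplus_{c}\tau_{\le p}\tN^*_q(L_c;R)[-\dim c]$, over the cells $c$ of $K[J^+]$.
\item The pullback $B_{J^+}\to G_J(0,0)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
The allowability conditions at the levels $>j$ do not involve the factor $\tc\sigma_j$.
We use this twice.

(a) For large $p$ there is no condition at level $j$. The restriction to the apex of $\tc\sigma_j$ is a
left inverse of the pullback. The usual contraction of this cone is a homotopy between the other composite
and the identity, and it preserves $q$-allowability.

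(b) Extend $\omega\in G_J(p,q)$ by zero. Its coboundary acquires new terms only on the cells obtained by
replacing the $j$-th factor of a cell in the support of $\omega$ by its cone. These terms are
$q$-allowable and lie off the $j$-th face. So the extension belongs to $A^j_J(p,q)$. The kernel consists
of the cochains vanishing on the $j$-th face, on which the condition at level $j$ is empty.

(c) The cells of $Z^{j+1}_{J^+}$ are the products $c\times e$, where $e$ is a cell of the blow-up of
$L_c$. The $j$-degree of $c\times e$ is $\dim e$, and its other degrees are those of $e$.
A cochain is thus a family $(\omega_c)$, and
$$(d\omega)_c=\pm d(\omega_c)+\sum_{c'\text{ facet of }c}\pm\,\omega_{c'}|_{L_c}.$$
If $\omega$ is allowable, so are the terms of the last sum. Hence $d\omega$ is allowable if, and only if,
each $d(\omega_c)$ is $q$-allowable and vanishes in degrees $>p$. This is the claim.

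(d) The blow-up of $L_c$ retracts by deformation on the subcomplex of level $n$, which is non-empty and
connected by Lemma~\ref{lem:upper}. So $\tau_{\le0}\tN^*_0(L_c;R)=R$, and we apply (c).
\end{proof}

\begin{theorem}\label{thm:rec}
For any ring $R$, we have $\Phi_j\mathbf N^j(K)\simeq\mathbf N^{j+1}(K)$. Therefore the functor
$\Phi=\Phi_{n-1}\circ\dots\circ\Phi_0$ satisfies
$$\Phi\big(\tN^*_\bullet(K;R)\big)\simeq C^*(K[\bullet];R).$$
\end{theorem}

\begin{proof}
The restriction $A^j_J\to G_J$ is a map of strict perverse algebras, natural in $J$. Its target is
complete and, by (b), its fiber is constant in $p$. So it is the completion. This gives
$E_J=A^{j+1}_{J^+}$. By (a) and (d), the pullbacks $A^{j+1}_J\to M_J$ and $B_{J^+}\to S_J$ are
equivalences. All these maps are restrictions or pullbacks of cellular cochains. They commute strictly
with the structure maps, so they form an equivalence in $\cC_{j+1}$.
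\end{proof}

\section{Morphisms versus stratified maps}

\begin{quote}
Over a field, and in the simply connected case, the functor $\Phi$ loses no morphism. The reason is that
an algebra map preserves the Leray filtration in a unique way.
\end{quote}

In this section, $R=k$ is a field.

\begin{lemma}\label{lem:orth}
Let $S$ be a diagram of algebras on a finite poset, and let $G$, $H$ be diagrams of perverse $S$-algebras
in the variables $(p,q)$. Suppose that, for all $J$, $p$ and $q$,
\begin{enumerate}[\rm(i)]
\item the $S_J$-module $G_J(p,q)$ is obtained from the modules $S_J[-i]$, $i\le p$, by colimits and
extensions,
\item the cofiber of $H_J(p,q)\to\colim_pH_J(p,q)$ has its cohomology in degrees $>p$.
\end{enumerate}
Then $\Map_S(G,H)\to\Map_S(\colim_pG,\colim_pH)$ is an equivalence, where $\Map_S$ denotes the maps of
algebras under $S$.
\end{lemma}

\begin{proof}
Call a diagram of perverse $S$-modules \emph{connective} if it satisfies (i). The unit is connective, and
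the connective modules are stable under colimits. They are also stable under tensor product, since
$(P\otimes_SP')(p,q)$ is a colimit of modules $P(a,b)\otimes_SP'(a',b')$ with $a+a'\le p$.
So they are stable under the free algebra functor $\Sym_S$.

Let $Q$ be the cofiber of $H\to\kappa\colim_pH$, and let $P$ be connective. The space of module maps
$P\to Q$ is a limit of spaces of $S_J$-linear maps $P_J(p,q)\to Q_{J'}(p',q')$, with
$(J,p,q)\le(J',p',q')$. For $i\le p$, the space of maps $S_J[-i]\to Q_{J'}(p',q')$ has the homotopy groups
$H^{i-r}(Q_{J'}(p',q'))$, $r\ge0$, which vanish by (ii). So all these spaces are contractible.
Thus $H$ and $\kappa\colim_pH$ receive the same space of module maps from $P$.

Now $G$ is the realization of its bar resolution, whose terms are free algebras on the connective modules
$G$, $\Sym_SG$, $\Sym_S\Sym_SG$, and so on. We deduce $\Map_S(G,H)\simeq\Map_S(G,\kappa\colim_pH)$ and
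conclude by adjunction.
\end{proof}

\begin{proposition}\label{prop:ff}
Let $K$ and $K'$ be full triangulations of pseudomanifolds of dimension $n$, the second one of simply
connected type. Then $\Phi_j$ induces an equivalence
$$\Map\big(\mathbf N^j(K'),\mathbf N^j(K)\big)\simeq\Map\big(\mathbf N^{j+1}(K'),\mathbf N^{j+1}(K)\big).$$
\end{proposition}

\begin{proof}
We denote by $A,G,M,E,S$ the diagrams $J\mapsto A^j_J$, $J\mapsto G_J$, etc., attached to $K$, and use
primes for $K'$. An object of $\cC_j$ is a diagram $A$ together with a map $B\to A(0,0)$. An object of
$\cC_{j+1}$ is a system $(M\to E,\ S\to E(0))$ together with a map $B\to M(0)\times_{E(0)}S$.
By \eqref{eq:zero}, it suffices to show that $\Map(A',A)$ is the space of maps between the associated
systems, which is
$$\Map(M',M)\times_{\Map(M',E)}\Map(E',E)\times_{\Map(S',E(0))}\Map(S',S).$$
The square \eqref{eq:square} and the universal properties of $\kappa$ and of the completion give
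$$\Map(A',A)\simeq\Map(M',M)\times_{\Map(M',E)}\Map(G',G).$$
So we must prove that
$$\Map(G',G)\to\Map(E',E)\times_{\Map(S',E(0))}\Map(S',S)$$
is an equivalence. Over a point of $\Map(S',S)$, the map of fibers is
$\Map_{S'}(G',G)\to\Map_{S'}(E',E)$. We check the hypotheses of Lemma~\ref{lem:orth}.

Condition (ii) for $G$ follows from Proposition~\ref{prop:step}(c).
For condition (i), recall that $G'_J(p,q)=0$ for $p<0$. So it suffices to consider the modules
$G'_J(i,q)/G'_J(i-1,q)$, $0\le i\le p$. By Proposition~\ref{prop:step}(c), their cohomology is
$$H^{*-i}\big(K'[J^+];\ c\mapsto\IH^i_q(L_c)\big),$$
and $H^*(S'_J)=H^*(K'[J^+];k)$ acts on it by cup product. The coefficients form a local system by
Lemma~\ref{lem:loc}, and it is constant on each component, since the components are simply connected.
On each component, the cohomology is therefore a free module with generators in degree $i$. A choice of
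generators identifies the quotient with a sum of modules $eS'_J[-i]$, where $e$ is an idempotent.
These are retracts of $S'_J[-i]$, which proves (i).
\end{proof}

For $k=\Q$ or $\Fb$, let $K'[\bullet]_k$ be the diagram obtained by rationalizing, or by
$\ell$-completing, each component of each $K'[I]$.

\begin{theorem}\label{thm:maps}
Let $K$ and $K'$ be full triangulations of pseudomanifolds of dimension $n$, the second one of simply
connected type. For $k=\Q$ or $\Fb$, there is an equivalence
$$\Map\big(\tN^*_\bullet(K';k),\tN^*_\bullet(K;k)\big)\simeq\Map\big(K[\bullet],K'[\bullet]_k\big).$$
If both are of simply connected type, the perverse algebras are equivalent if, and only if,
$K[\bullet]_k\simeq K'[\bullet]_k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ff}, the left-hand side is
$\Map(C^*(K'[\bullet];k),C^*(K[\bullet];k))$. Since $C^*(T;k)$ is the limit of the constant diagram $k$
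over $T$, this is the space of maps from $K[\bullet]$ to the diagram
$I\mapsto\Map(C^*(K'[I];k),k)$. For a connected nilpotent space $Y$ of finite type, the natural map
$Y\to\Map(C^*(Y;k),k)$ is the rationalization \cite{Su,BG} or the $\ell$-completion \cite{M1}.
Finite disjoint unions are treated componentwise. These identifications are compatible with composition,
which gives the last assertion.
\end{proof}

\section{Integral cochains versus stratified homotopy type}

\begin{quote}
Mandell's integral theorem is a statement in the homotopy category, so it does not apply directly to a
diagram. We prove the version we need and deduce the Main Theorem.
\end{quote}

\subsection{Points with values in a ring}
Let $Y$ be a connected nilpotent space of finite type and $\Lambda$ a commutative ring. We set
$Y(\Lambda)=\Map(C^*(Y;\Z),\Lambda)$. There is a natural map $Y\to Y(\Lambda)$ and, for any space $T$,
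\begin{equation}\label{eq:adj}
\Map(T,Y(\Lambda))\simeq\Map(C^*(Y;\Z),C^*(T;\Lambda)).
\end{equation}
Let $W_\ell$ be the ring of Witt vectors of $\Fb$. We use the following facts.
\begin{enumerate}[(F1)]
\item The functor $Y\mapsto Y(\Lambda)$ preserves finite products, fibers of maps to $K(\pi,m)$ with
$m\ge2$, and limits of Postnikov towers. This follows from the theorems of K\"unneth and of
Eilenberg--Moore.
\item The space $Y(\Q)$ is the rationalization of $Y$. If $\Lambda$ is a $\Q$-algebra, then
$K(\pi,m)(\Lambda)=K(\pi\otimes\Lambda,m)$, naturally in $\pi$, because $C^*(K(\pi,m);\Q)$ is a free
algebra \cite{Su,BG}.
\item The space $Y(\Fb)$ is the $\ell$-completion of $Y$ \cite{M1}. In particular, $Y\to Y(\Fb)$ is a
mod $\ell$ homology equivalence \cite{BK}.
\item The map $Y(W_\ell)\to Y(\Fb)$ is an equivalence. Indeed, the cotangent complex of
$C^*(Y;\mathbb F_\ell)$ over $\mathbb F_\ell$ vanishes \cite[\S2.4]{DAG}, and $W_\ell$ is the limit of a
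tower of square-zero extensions of $\Fb$ by $\Fb$.
\end{enumerate}
Put $W=\prod_\ell W_\ell$, $\A=\Q\otimes\widehat\Z$, $\A'=\Q\otimes W$ and
$\widehat Y=\prod_\ell Y(\Fb)$. By (F4), we have $Y(W)\simeq\widehat Y$.

\begin{lemma}\label{lem:arith}
There is a map $s\colon\widehat Y\to Y(\widehat\Z)$ under $Y$, functorial in $Y$, whose composite with
$Y(\widehat\Z)\to Y(W)\simeq\widehat Y$ is homotopic to the identity, functorially. Using $s$, we have
$$Y\simeq Y(\Q)\times_{Y(\A)}\widehat Y.$$
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, the spaces $Y(\Z_\ell)$ and $Y(\Fb)$ are local with respect to mod $\ell$ homology.
By (F3), the natural transformation $Y\to Y(\Z_\ell)$ extends, uniquely up to a contractible choice, to
$s_\ell\colon Y(\Fb)\to Y(\Z_\ell)$. The same uniqueness shows that $s_\ell$ is a section of
$Y(\Z_\ell)\to Y(\Fb)$. We take $s=\prod s_\ell$.

By (F1) and a principal Postnikov tower, the last assertion reduces to $Y=K(\Z,m)$. In this case the map
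$\pi_m\widehat Y=\widehat\Z\to\A$ factors through a product of additive endomorphisms of the groups
$\Z_\ell$ which fix $1$. So it is the inclusion, and we conclude with the exact sequence
$0\to\Z\to\Q\oplus\widehat\Z\to\A\to0$.
\end{proof}

The next argument is related to the descent of homotopies along field extensions in \cite{Su}, and to the
retraction argument of \cite{CPRW}.

\begin{lemma}\label{lem:desc}
Let $T$ and $Y$ be diagrams of finite complexes on a finite poset, the values of $Y$ being connected and
nilpotent. Then $\pi_0\Map(T,Y(\A))\to\pi_0\Map(T,Y(\A'))$ is injective.
\end{lemma}

\begin{proof}
The module $W_\ell$ is the completion of a free $\Z_\ell$-module with a basis containing $1$. So it
retracts linearly on $\Z_\ell$, and there is an $\A$-linear retraction $\lambda\colon\A'\to\A$.

Refine the Postnikov tower of $Y$ by the lower central series of the actions of the fundamental groups.
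We get a tower of diagrams $Y_a$, starting with a point. Each $Y_{a+1}\to Y_a$ is a gerbe banded by a
diagram $\pi$ of finitely generated abelian groups. So it is the fiber of a map of diagrams
$Y_a\to K(\pi,m+1)$, with $m\geq1$ \cite[\S7.2.2]{HTT}. Set $F_a(\Lambda)=\Map(T,Y_a(\Lambda))$.
The poset and the complexes $T$ are finite, so $\pi_0\Map(T,Y(\A))=\pi_0F_a(\A)$ for large $a$.
We prove by induction that $\pi_0F_a(\A)\to\pi_0F_a(\A')$ is injective.

Let $x,y\in F_{a+1}(\A)$ become homotopic over $\A'$. By induction, we may suppose that they lie over the
same point $z\in F_a(\A)$. By (F1) and (F2), they differ by a class
$u\in V_\A$, where $V_\Lambda=\pi_0\Map(T,K(\pi\otimes\Lambda,m))$. They are homotopic over $\Lambda$ if,
and only if, the image of $u$ in $V_\Lambda$ belongs to the image of the map
$$\delta_\Lambda\colon\pi_1(F_a(\Lambda),z)\to V_\Lambda$$
induced by $Y_a\to K(\pi,m+1)$.

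Put $\cA=C^*(Y_a;\Q)$ and $\cB_\Lambda=C^*(T;\Lambda)$. The algebra $C^*(S^1;\Q)$ is the trivial
square-zero extension $\Q\oplus\Q[-1]$. So a loop at $z$ in $F_a(\Lambda)$ is the same thing as a
derivation $\cA\to\cB_\Lambda[-1]$, where $\cA$ acts through $z$. The retraction $\lambda$ induces a
$\cB_\A$-linear, hence $\cA$-linear, map $\cB_{\A'}\to\cB_\A$. Composition with it defines a function
$$\lambda_*\colon\pi_1(F_a(\A'),z)\to\pi_1(F_a(\A),z).$$
This construction is natural in $\cA$. For the free algebra $C^*(K(\pi,m+1);\Q)$, it is the coefficient
map $\lambda\colon V_{\A'}\to V_\A$. Thus $\delta_\A\lambda_*=\lambda\delta_{\A'}$.
By hypothesis the image of $u$ in $V_{\A'}$ is some $\delta_{\A'}(\gamma)$. Applying $\lambda$, we get
$u=\delta_\A(\lambda_*\gamma)$. So $x$ and $y$ are homotopic.
\end{proof}

\begin{proposition}\label{prop:mandell}
Let $T$ and $Y$ be diagrams, on a finite poset, of finite complexes with nilpotent components.
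If the diagrams of algebras $C^*(Y;\Z)$ and $C^*(T;\Z)$ are equivalent, then $T\simeq Y$.
\end{proposition}

\begin{proof}
Let $f\colon C^*(Y;\Z)\to C^*(T;\Z)$ be an equivalence. Its effect on $H^0$ identifies the diagrams of
sets $\pi_0T$ and $\pi_0Y$. We replace the poset by the poset of elements of this diagram, and invert the
corresponding idempotents. This reduces us to diagrams of connected spaces.

By \eqref{eq:adj}, $f$ is a map $T\to Y(\Z)$. It induces $f_\Q\colon T\to Y(\Q)$ and
$\widehat f\colon T\to Y(W)\simeq\widehat Y$. The maps $f_\Q$ and $s\widehat f$ give two points of
$\Map(T,Y(\A))$. By Lemma~\ref{lem:arith}, both are sent to the image of $f$ in $\Map(T,Y(\A'))$.
By Lemma~\ref{lem:desc}, they are homotopic. The cartesian square of Lemma~\ref{lem:arith} then provides a
map of diagrams $g\colon T\to Y$ which lifts $f_\Q$ and $\widehat f$.

On cochains with coefficients in $\Q$ or in any $\Fb$, the map $g$ induces the scalar extension of $f$,
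which is an equivalence. So each component of $g$ is an integral homology equivalence between nilpotent
spaces, hence a homotopy equivalence.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $K$ and $K'$ be full triangulations of pseudomanifolds $X$ and $X'$ of dimension $n$ and of nilpotent
type. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The spaces $X$ and $X'$ are stratified homotopy equivalent.
\item The perverse algebras $\tN^*_\bullet(K;\Z)$ and $\tN^*_\bullet(K';\Z)$ are equivalent.
\item The link diagrams $K[\bullet]$ and $K'[\bullet]$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:inv} gives (i)$\Rightarrow$(ii). Under (ii), Theorem~\ref{thm:rec} gives an
equivalence of diagrams of algebras $C^*(K[\bullet];\Z)\simeq C^*(K'[\bullet];\Z)$, and
Proposition~\ref{prop:mandell} gives (iii). Finally, (iii)$\Rightarrow$(i) follows from
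Theorem~\ref{thm:DW}.
\end{proof}

\begin{remark}
Neither hypothesis can be omitted. The Poincar\'e homology sphere and $S^3$ have equivalent cochain
algebras. A sphere with two points identified has the same blown-up cochains as its normalization, the
sphere with two marked points.
\end{remark}

\section{Non-negative perversities versus all perversities}

\begin{quote}
We show that the negative perversities are needed, already over $\Q$ and for one singular point.
The examples are spheres in which a small subcomplex has been collapsed.
\end{quote}

Fix $n\ge24$. For $\theta\in\pi_7(S^2\vee S^2)$, let $Y_\theta$ be a finite complex of dimension $8$ with
the homotopy type of $(S^2\vee S^2)\cup_\theta e^8$. Embed it in $S^n$. Let $L_\theta$ be the boundary of
a regular neighborhood and $M_\theta$ the closure of its complement. The space
$$X_\theta=M_\theta\cup_{L_\theta}\tc L_\theta$$
is a pseudomanifold of simply connected type with one singular point. Its blown-up cochains depend only on
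the entry $p=p_0$ of the perversity. By Proposition~\ref{prop:step} and \eqref{eq:square}, they form the
perverse algebra
\begin{equation}\label{eq:iso}
p\mapsto C^*(M_\theta;\Q)\times_{C^*(L_\theta;\Q)}\tau_{\le p}C^*(L_\theta;\Q).
\end{equation}
The same formula describes the blown-up polynomial forms of \cite{CSTmem}. The perversities of Goresky and
MacPherson correspond to $0\le p\le n-2$, and the infinite perversity to $p\ge n-1$.

\begin{theorem}\label{thm:GM}
The rational perverse algebras of the spaces $X_\theta$, restricted to $p\ge0$, are all equivalent.
The links $L_\theta$ represent infinitely many rational homotopy types.
\end{theorem}

\subsection{A model of the link}
The Quillen model \cite{Q} of $Y_\theta$ is the free Lie algebra on two generators of degree $1$ and one of
degree $7$, whose differential is $\theta$, a sum of brackets of length $6$. Give the weights $1,1,6$ to
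the generators. The Chevalley--Eilenberg algebra is then graded by weight. We divide it by its part of
weight $>6$, and by an acyclic complement of the cohomology in weight $6$. This is an acyclic ideal.
The quotient is a finite-dimensional model $B=B_0\oplus\dots\oplus B_6$ of $Y_\theta$, in which
\begin{itemize}
\item[-] $B_0=\Q$, $B_1=\Q a\oplus\Q b$ with $|a|=|b|=2$, and $B_6=\Q v$ with $|v|=8$,
\item[-] for $2\le w\le5$, the complex $B_w$ is acyclic and lies in the degrees from $w+1$ to $2w$.
\end{itemize}
Let $B^\vee$ be the dual module. We give to the dual of an element of degree $i$ and weight $w$ the degree
$n-1-i$ and the weight $6-w$. Let $\cL=B\oplus B^\vee$ be the trivial square-zero extension, and $\cM$
its subalgebra spanned by $1$, $a^\vee$, $b^\vee$ and $v^\vee$.
The next lemma is a simple case of the models of embeddings of Lambrechts and Stanley \cite{LS}.

\begin{lemma}\label{lem:model}
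The map $C^*(M_\theta;\Q)\to C^*(L_\theta;\Q)$ is equivalent to the inclusion $\cM\to\cL$.
\end{lemma}

\begin{proof}
By Lefschetz duality in the regular neighborhood, the cofiber of $B\to C^*(L_\theta;\Q)$ is the
$B$-module $B^\vee$. This module has a semifree model with generators in degrees $\ge n-9$, and
$H^{>8}(B)=0$. So the cofiber sequence splits. We obtain algebra maps from $\Sym_B(B^\vee)$ to
$C^*(L_\theta;\Q)$ and to $\cL$. They induce isomorphisms on cohomology in degrees $\le 2n-20$, and both
targets have no cohomology in degrees $\ge n$. A relative minimal model of the first map has generators of
degree $>n$ only. So the second map extends to it, and the extension is a quasi-isomorphism.

By Alexander duality, $H^{>0}(M_\theta;\Q)$ lies in the degrees $n-9$ and $n-3$. By Mayer--Vietoris, it
maps isomorphically to $H^*(L_\theta;\Q)$ in these degrees. The other generators of the minimal model of
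$M_\theta$ have degree $>n$. So this model is equivalent to $\cM$, and a map from it to $\cL$ is determined
up to homotopy by its effect on cohomology.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GM}}
We proceed in three steps. By Lemma~\ref{lem:model}, the perverse algebra \eqref{eq:iso} is equivalent to
$$A(p)=\{\omega\in\cL\otimes\Q[t,dt]\ \mid\ \omega|_{t=0}\in\cM,\ \ \omega|_{t=1}\in\tau_{\le p}\cL\}.$$

\medskip
\emph{First Step: a subalgebra with a finer filtration.}
We list some elements of $\cL\otimes\Q[t,dt]$ and assign a perversity to each. In the first two lines, $x$
runs over a homogeneous basis and has weight $w\ge1$.
$$
\begin{array}{l|ll}
x\in B & t^wx:\ \min(2w,10) & t^{w-1}dt\,x:\ \min(2w-2,10)\\[2pt]
x\in B^\vee & t^wx:\ \min(n-9+2w,n-1) & t^{w-1}dt\,x:\ \min(n-11+2w,n-1)\\[2pt]
\text{weight }0 & 1:\ 0 & v^\vee:\ n-9\\[2pt]\hline
\text{additional} & tv:\ 8 & dt\,v:\ 0\\[2pt]
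 & t\,1^\vee:\ n-1 & dt\,1^\vee:\ 0\\[2pt]
 & a^\vee:\ n-3 & b^\vee:\ n-3
\end{array}
$$
These elements are linearly independent. For $p\ge0$, let $D(p)$ be the span of those of perversity
$\le p$. It is a subcomplex. We have $B_w\subset\tau_{\le\min(2w,10)}\cL$. The part of weight
$1\le w\le4$ of $B^\vee$ is a complex lying in degrees $\le n-8+w\le n-9+2w$, and
$\tau_{\le n-1}\cL=\cL$. It follows that $D(p)\subset A(p)$.

We claim that $D(p)D(p')\subset D(p+p')$. For the first three lines, this holds because weights add.
For reasons of weight, the only non-zero products involving an additional element, other than those with
$1$, are
\begin{equation}\label{eq:prod}
(tx)\,x^\vee=t\,1^\vee\quad\text{and}\quad(dt\,x)\,x^\vee=dt\,1^\vee,\qquad x\in\{a,b,v\}.
\end{equation}
They respect the perversities. So $D\to A$ is a map of perverse algebras indexed by $p\geq0$.

\medskip
\emph{Second Step: an acyclic ideal.}
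Let $I\subset D$ be spanned by the elements of the first line with $w\ge2$ and those of the second line.
By the description of the products, $I$ is a differential ideal. We show that each $I(p)$ is acyclic.
It is a direct sum of complexes, one for each weight of $B$ or of $B^\vee$.

For $2\le w\le5$ in $B$, and for $1\le w\le4$ in $B^\vee$, the part of $\cL$ of weight $w$ is acyclic.
The corresponding summand of $I(p)$ is zero, or a shifted copy of this part, or an extension of two such
copies. So it is acyclic. For $w=6$ in $B$, and for $w=5,6$ in $B^\vee$, the elements $t^wx$ and
$t^{w-1}dt\,x$ have the same perversity. The summand is then zero or the cone of an isomorphism.

Thus $D\to T=D/I$ is a quasi-isomorphism in each perversity. The algebra $T$ has the basis
$$1,\qquad a^\vee,\ b^\vee,\ v^\vee,\qquad tx,\ dt\,x\quad\text{for }x\in\{a,b,v,1^\vee\},$$
and its only non-trivial products are \eqref{eq:prod}. It does not depend on $\theta$.

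The Mayer--Vietoris sequence of \eqref{eq:iso} shows that $H^*(A(p))$ has a basis formed by $1$, by those of
$a^\vee,b^\vee,v^\vee$ which have degree $\le p$, and by the classes $dt\,x$ with
$x\in\{a,b,v,1^\vee\}$ and $|x|>p$. These elements also form a basis of $H^*(T(p))=H^*(D(p))$.
So $A\leftarrow D\to T$ are quasi-isomorphisms, which proves the first assertion.

\medskip
\emph{Third Step: the links are distinct.}
By general position, $Y_\theta$ can be pushed into $L_\theta$, and this gives a section of
$L_\theta\to Y_\theta$ up to homotopy. Both maps are homology isomorphisms in degrees $\le8$. So a rational
equivalence between $L_\theta$ and $L_{\theta'}$ induces one between $Y_\theta$ and $Y_{\theta'}$, that is,
an isomorphism of their minimal Quillen models. Then $\theta$ and $\theta'$ lie in the same orbit of
$GL_2(\Q)\times\Q^\times$ on $\pi_7(S^2\vee S^2)\otimes\Q$. This space is the part of length $6$ of the
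free Lie algebra on two odd generators, and has dimension $11$. The group has dimension $5$, so finitely
many orbits cannot contain the Zariski dense lattice of integral classes. \qed

\end{document}
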